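\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LB}{\mathrm{lb}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cvrpmd}{\textsc{CVRP-MD}\xspace}

\title{Approximating Unsplittable Multiple-Depot Vehicle Routing\\ by Sharing the Trips to the Depots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{unsplittable multiple-depot capacitated vehicle routing}, clients with arbitrary demands must be served by vehicles of capacity $k$ in a metric space. Each client is served by one vehicle, each vehicle returns to the depot it left from, and the total distance is to be minimized. We give a $3.292$-approximation. The best previous guarantee was $3.792$, and even for unit demands it was $10/3$. Earlier algorithms pay for a network that connects the clients and pay again for trips between the depots and the pieces of that network. We choose the network so that its own paths to the depots replace a constant fraction of these trips.
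\end{abstract}

\section{Introduction}

An instance of \emph{Capacitated Vehicle Routing with Multiple Depots} (\cvrpmd) consists of clients $C$, depots $R$, a metric $c$ on $C\cup R$, a capacity $k$, and a demand $q_v\in(0,k]$ for each client $v$. A tour leaves a depot, serves clients of total demand at most $k$, and returns to the same depot. We want a cheapest set of tours that serves every client. Demands are \emph{unsplittable}: one tour delivers all of a client's demand. The \emph{unit-demand} problem is the special case in which every $q_v$ is $1$.

For a long time the guarantees stayed near $4$. Li and Simchi-Levi~\cite{LS90} gave the first constant-factor algorithms, and the tree splitting of Harks, K\"onig and Matuschke~\cite{HKM13} gives the ratio $4$. Building on Blauth, Traub and Vygen~\cite{BTV23}, Zhao and Xiao~\cite{ZX25} obtained $4-1/1500$ for unit demands and $4-1/50000$ for unsplittable demands. Friggstad and M\"omke~\cite{FM26}, whose work is our starting point, reached $3.9365$ for unit demands by LP rounding. The current best ratios are $10/3$ for unit demands and $3.792$ for unsplittable demands, both due to Zhao and Xiao~\cite{ZX26}.

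We improve both with one algorithm.

\begin{theorem}\label{thm:main}
\cvrpmd with unsplittable demands has a randomized polynomial-time algorithm that always returns a feasible solution and whose expected cost is at most $3.292$ times the optimum.
\end{theorem}

The theorem does not reach the natural goal of matching the single-depot ratios, which are $2$ for unit demands~\cite{ZX26} and $5/2$ for unsplittable demands~\cite{Wang26}. Section~\ref{sec:limits} explains where our analysis stops.

\subsection{Notation and Preliminaries}\label{sec:prelim}

Let $\OPT$ be an optimal solution and $\opt$ its cost. Let $d(v)$ be the distance from $v$ to its nearest depot, and write $(a)^+=\max\{a,0\}$. The \emph{weight} of a client is $w_v=2q_v/k$, so a vehicle carries weight $2$. The radial lower bound of Haimovich and Rinnooy Kan~\cite{HR85} is
\[ \LB=\sum_{v\in C}w_v\,d(v)\le\opt. \]
We will cover the clients by connected graphs, each containing a depot and responsible for weight at most $2$. Doubling and shortcutting turns such a graph into a feasible tour of at most twice its cost.

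We use the constants
\[ \alpha=\tfrac{11}{20},\qquad \nu=1-\alpha=\tfrac9{20},\qquad \nu_0=2-3\alpha=\tfrac7{20},\qquad
\Lambda=\tfrac14\ln\tfrac{40}{31}+\tfrac12\ln\tfrac{31}{22}=0.23519\ldots \]

\medskip\noindent{\bf The two sides of an optimal tour.}
Let $T\in\OPT$. For the analysis only, raise the weight of one client of $T$ so that the weights on $T$ sum to $2$. Lay out the clients in tour order as consecutive subintervals of $[0,2]$ whose lengths are these weights. Let $v(z)$ be the client at position $z$, with ties broken arbitrarily.

The tour has two \emph{sides}. They run in opposite directions from the depot to the middle client $v(1)$. For $z\in[0,1]$, let $v_S(z)=v(z)$ if $S$ is the first side and $v_S(z)=v(2-z)$ if it is the second. Let $t_S(z)$ be the length of $S$ from the depot to $v_S(z)$, and put
\[ d_S(z)=d(v_S(z)),\qquad L_S=t_S(1),\qquad D_S=d_S(1). \]
Sums over $S$ range over all sides of all tours of $\OPT$. The definitions and the triangle inequality give
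\begin{equation}\label{eq:sides}
\opt=\sum_S L_S,\qquad \LB\le\sum_S\int_0^1 d_S(z)\,dz,\qquad d_S(z)\le\min\{t_S(z),\ D_S+L_S-t_S(z)\}.
\end{equation}

\subsection{Review of Previous Approximations}

\noindent{\bf Tree Splitting}~\cite{HKM13}.\\
A cheapest spanning forest rooted at the depots costs at most $\opt$. Cut off pieces of weight between $1$ and $2$ until every remaining tree fits in a vehicle. Joining each piece to its nearest depot costs at most $\LB$ in total. After doubling, the solution costs at most $2\,\opt+2\,\LB$.

\medskip\noindent{\bf Tour Splitting}~\cite{LS90}.\\
Contract the depots and compute a traveling salesman tour. Cut it into segments, double each segment, and join it to a depot. For unit demands the segments can be made full, so the trips to the depots cost only $\LB$. The network being doubled, however, is more expensive than a forest.

\medskip\noindent{\bf Trading Off the Two Bounds}~\cite{BTV23,ZX25,FM26,ZX26}.\\
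When $\LB$ is close to $\opt$, optimal tours travel almost straight out and back, and a cheaper path-like network can be found. Friggstad and M\"omke sample such paths from an LP. Zhao and Xiao~\cite{ZX26} use weighted matroid parity to find a tour, in the contracted metric, of cost at most $\sum_{T\in\OPT}(2c(T)-2\max_{v\in T}d(v))$. These algorithms still pay for the trips to the depots on top of the network.

\subsection{Our Approach}

Imagine that each optimal tour serves one heavy, distant cluster, and that clients of negligible demand line its way out and its way back. Then the forest and $\LB$ are both close to $\opt$. Tree splitting sends almost empty vehicles along the paths of light clients and sends further vehicles to the clusters. We want the almost empty vehicles to serve the clusters as well.

To arrange this, we mark at most one \emph{hub} in each branch of the forest. A piece cut from any branch may be linked to a hub and reach a depot along the hub's path. An optimal tour contains two paths from the depot, so it can pay for one hub per unit of weight. Two difficulties remain.

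\medskip\noindent{\bf Placing the Hubs.}\\
The pieces depend on the forest, and the forest depends on the hubs. We break this circle by first computing a \emph{guide}, a cheap forest through the places where the demand lies. The guide is never bought. We only require each of its subtrees to contain as many hubs as it has weight, up to rounding. This keeps the hubs close to the demand whatever the pieces turn out to be. A polyhedral intersection theorem lets us impose the requirement and still charge the forest to $\opt$.

\medskip\noindent{\bf Sharing a Vehicle.}\\
The vehicle at a hub has its own clients and may have no room for a piece. If so, those clients would otherwise have traveled for free, and their share of $\LB$ can pay for an extra trip. We give a randomized splitting procedure that balances the two cases. Before doubling, it charges $\alpha\cdot\LB$ in place of $\LB$. It also charges for the links and for the extent to which forest edges fail to point toward the depots.

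\medskip
Several ingredients are borrowed. We compare prize-collecting trees with paths as Chaudhuri et al.~\cite{CGRT03} and Post and Swamy~\cite{PS15} do, using the branching decomposition that also drives~\cite{FM26}. Regret costs are used as in Friggstad and Swamy~\cite{FS14}. The closest precedent for our hub forest is the matroid construction in~\cite{ZX26}. Matching pieces of a tree to roots appears in Even et al.~\cite{EGKRS04}.

\section{Unsplittable \cvrpmd Algorithm}

We describe each step and state its guarantee. The three cost estimates are proved in Section~\ref{sec:analysis}.

\subsection{Step: Computing a Guide}

A \emph{guide} $G$ is a collection of vertex-disjoint rooted trees on a subset $C_G$ of the clients. Its price is
\[ \price(G)=\frac12\,c(G)+\frac14\sum_{\text{roots }o}d(o)+\sum_{v\notin C_G}w_v\,d(v). \]

\begin{lemma}\label{lem:guide}
In polynomial time we can find a guide $G$ with
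\[ \price(G)\le\sum_S\Big(\frac{L_S}2-\frac\alpha\nu\int_0^\Lambda t_S(z)\,dz\Big). \]
\end{lemma}

\subsection{Step: A Spanning Forest with Hubs}

Consider a spanning forest rooted at the depots, in which the parent $\pa(v)$ of a client $v$ is another client or a depot nearest to $v$. A \emph{branch} consists of one edge at a depot and everything below that edge.

A \emph{hub} is a new weightless leaf at the location of some client $v$. It is attached either to any client $u$, at cost $c(v,u)$, or to a depot nearest to $v$, at cost $d(v)$. In the second case it forms a branch by itself. A \emph{hub forest} $F$ is a forest as above with at most one hub in each branch. Its cost $c(F)$ includes the edges that attach the hubs. Its \emph{regret} is
\[ \reg(F)=\sum_{v\in C}\big(c(v,\pa(v))+d(\pa(v))-d(v)\big). \]
By the triangle inequality, the term of $v$ is at least $2\,(d(\pa(v))-d(v))^+$.

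A \emph{plan} $x$ sends weight $x_{v\eta}\ge0$ from each client $v$ to each hub $\eta$, subject to $\sum_\eta x_{v\eta}\le w_v$ and $\sum_v x_{v\eta}\le1$. The remaining weight $x_{v0}=w_v-\sum_\eta x_{v\eta}$ goes straight to a depot. We set
\[ \cost(x)=\sum_{v\in C}\Big(x_{v0}\,d(v)+\sum_\eta x_{v\eta}\,c(v,\eta)\Big). \]

\begin{lemma}\label{lem:hub}
Given a guide $G$, in polynomial time we can find a hub forest $F$ and a plan $x$ with
\begin{multline*}
c(F)+\frac\alpha2\reg(F)+\nu\cdot\cost(x)\\
\le\opt+\frac\alpha2\sum_S\Big(L_S-\int_0^1\max\{D_S,d_S(z)\}\,dz\Big)+\nu\cdot\price(G).
\end{multline*}
\end{lemma}

\subsection{Algorithm Summary}

The remaining steps divide the edges of $F$ into connected \emph{parts} of three kinds. A \emph{root part} already contains a depot. A \emph{direct part} gets a new edge to a depot. A \emph{parcel} is linked to a hub or a depot according to $x$.

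We first decide where parcels will be needed by issuing \emph{requests}, and then choose all links together. A request has a \emph{core}, which is the set of clients at which its link may start. It also has a \emph{size}, which bounds the weight of its parcel.

\begin{algorithm}[ht]
\caption{Unsplittable \cvrpmd}
\begin{algorithmic}
\STATE Compute a guide $G$ by Lemma~\ref{lem:guide}.
\STATE Compute a hub forest $F$ and a plan $x$ by Lemma~\ref{lem:hub}.
\FOR{each branch of $F$}
\STATE Prune it (Section~\ref{sec:prune}). If it has a hub, split its spine (Section~\ref{sec:spine}).
\ENDFOR
\STATE Choose the links and connect the parcels (Section~\ref{sec:final}).
\STATE Double and shortcut every part that serves a client.
\end{algorithmic}
\end{algorithm}

Every random decision in the next two steps uses a fresh independent coin.

\subsection{Step: Tree Pruning}\label{sec:prune}

Move each client, with its weight, to a new leaf joined to its old node by an edge of length zero. A part serves the clients whose leaf edges it contains. Thus parts can share nodes without sharing clients.

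The \emph{spine} of a branch is the path from its hub to its depot. In a branch without a hub, the spine is just the depot. The \emph{bush} of a node is the subtree formed by that node and the descendants it reaches without using spine edges.

While some node other than a client leaf has a bush of weight at least $1$, take a deepest such node $u$. If a client leaf at $u$ has weight at least $1$, cut off its edge as a piece. Otherwise every off-spine child subtree of $u$ has weight less than $1$. In that case cut off a minimal collection of them with total weight at least $1$, together with their edges to $u$.

Either way we obtain a connected piece of weight $p\in[1,2]$. With probability $(1-\alpha p)^+$ it becomes a parcel, and we issue a request of size $p$ whose core is its set of clients. Otherwise it becomes a direct part, joined to a depot at its client with the smallest $d$-value.

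After pruning, every bush on a spine has weight less than $1$. What remains of a branch without a hub is a root part.

\subsection{Step: Spine Splitting}\label{sec:spine}

Consider a branch with spine $u_0,\dots,u_m$, where $u_0$ is the hub and $u_m$ is the depot. Call the bush of $u_i$ bush $i$. Bush $m$ has no edges. Let $s_i$ be the total weight of bushes $0,\dots,i-1$. For $i\le j$, let $F[i,j)$ consist of bushes $i,\dots,j-1$ and the spine from $u_i$ to $u_j$. Note that $F[i,j)$ touches $u_j$ but serves nothing in bush $j$.

Start with $i=0$ and perform the following iteration while $s_m-s_i>2$. Let $j$ be the first index for which
\[ p:=s_{j+1}-s_i\ge1. \]
Both $F[i,j)$ and bush $j$ have weight less than $1$, so $p<2$. The core of this iteration is the set of clients in bushes $i,\dots,j$. Put $\pi=\nu_0$ in the first iteration on the branch and $\pi=\nu$ in all later ones. Choose one of three options.
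\begin{itemize}
\item {\bf Whole}, with probability $\min\{\pi,(1-\alpha p)^+\}$. Put $i'=j+1$. Make $F[i,i')$ a parcel and issue a request of size $p$.
\item {\bf Partial}, with probability $\pi-\min\{\pi,(1-\alpha p)^+\}$. Let $i'\le m$ be the largest index with $s_{i'}-s_{j+1}\le1$, and issue a request of size $1$. Once its link has been chosen, the parcel is whichever of $F[i,j)$ and bush $j$ contains the linked client. The rest of $F[i,i')$ is a direct part.
\item {\bf Direct}, with probability $1-\pi$. Let $i'$ be the largest index with $s_{i'}-s_i\le2$. Make $F[i,i')$ a direct part.
\end{itemize}
Continue with $i:=i'$. In every case $i'\ge j+1$, and $i'$ does not depend on the links. When the loop ends, $F[i,m)$ is the root part.

In the Partial option, the direct part is connected, has weight less than $2$, and contains the spine from $u_j$ to $u_{i'}$. Each direct part made in this step is joined to a depot at its spine node with the smallest $d$-value. Ties go to the largest index.

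\subsection{Step: Forming the Final Tours}\label{sec:final}

For each request we choose a client $v$ in its core and a \emph{link} from $v$ to a hub or to a depot nearest to $v$. If the core has weight $p$, we want the link from $v$ to $\eta$ to have probability $x_{v\eta}/p$, and the link from $v$ to its depot to have probability $x_{v0}/p$.

These numbers sum to $1$ for each request. They sum to at most $1$ for each hub, since the cores are disjoint and $p\ge1$. Give each request a private node representing the depots. The numbers then form a fractional matching in a bipartite multigraph that saturates all requests. Write it, in polynomial time, as a convex combination of matchings, and sample one. The links have the desired probabilities, and no hub receives two of them.

A parcel linked to a depot needs nothing more. Now suppose that a request of size $\sigma$ is linked to the hub $u_0$ of some branch. Lay out the clients of bushes $0,1,\dots$ of that branch, in this order, as consecutive half-open intervals in $(0,s_m]$ whose lengths are their weights. Let $u(z)=u_i$ for $z\in(s_i,s_{i+1}]$, and let $u(z)=u_m$ for $z>s_m$. The \emph{first request} of the branch is the one issued by its first iteration, if there is one. Define a cut position $\zeta\in(0,1]$ as follows.
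\begin{enumerate}
\item[(a)] If the branch has no first request, put $\zeta=2-\sigma$.
\item[(b)] If it has one, and that is not the request linked to $u_0$, pick a uniform position $z'$ in the interval of the first request's linked client. Put $\zeta=\min\{2-\sigma,z'\}$.
\item[(c)] If its first request is itself linked to $u_0$, put $\zeta=1$.
\end{enumerate}
Let $u_e$ have the smallest $d$-value among the spine nodes from $u_0$ to $u(\zeta)$. Transfer $F[0,e)$ to the arriving parcel, and give that parcel an edge from $u_e$ to a nearest depot.

\begin{lemma}\label{lem:feasible}
At the end, every part together with its added edges is connected, contains a depot, and has weight at most $2$.
\end{lemma}
\begin{proof}
A parcel linked to a hub reaches a depot through its link, the transferred edges, and the new edge at $u_e$. The transferred weight is $s_e<\zeta$. In cases (a) and (b) the parcel therefore has weight at most $\sigma+\zeta\le2$. In case (c) it serves only clients of its own core.

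It remains to check the part that loses $F[0,e)$. If the branch had no iteration, this is the root part, which keeps its depot. Otherwise let $j$ be the index from the first iteration. Since $\zeta\le1$ we have $e\le j$. So $F[0,e)$ is an initial portion of a single part, and removing it leaves that part connected.

If the part is direct, it contains $u_0,\dots,u_j$. Its depot edge starts at its last spine node of smallest $d$-value, which has index at least $e$. If the part is a parcel and we are in case (b), its linked client lies in a bush of index at least $e$, because $\zeta\le z'$. If it is a parcel and we are in case (c), it is the arriving parcel and loses nothing.
\end{proof}

\begin{lemma}\label{lem:cost}
For every hub forest $F$ and plan $x$, the expected total cost of the parts, including all added edges, is at most
\[ c(F)+\frac\alpha2\reg(F)+\nu\cdot\cost(x)+\alpha\cdot\LB. \]
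\end{lemma}

\subsection{Approximation Guarantee Analysis}

By Lemmas~\ref{lem:guide}, \ref{lem:hub} and~\ref{lem:cost} and by~\eqref{eq:sides}, the expected cost of the parts is at most $(1+\nu/2)\,\opt+\alpha\sum_S A_S$, where
\[ A_S=\frac{L_S}2+\int_0^1\Big(d_S(z)-\frac12\max\{D_S,d_S(z)\}\Big)dz-\int_0^\Lambda t_S(z)\,dz. \]
For $z\le\Lambda$, we bound the first integrand by $t_S(z)-D_S/2$. For $z>\Lambda$, we bound it by $d_S(z)/2$, which is at most $(L_S+D_S)/4$ by~\eqref{eq:sides}. Hence
\[ A_S\le\frac{3-\Lambda}4\,L_S+\frac{1-3\Lambda}4\,D_S\le(1-\Lambda)\,L_S, \]
using $\Lambda<1/3$ and $D_S\le L_S$. By Lemma~\ref{lem:feasible}, doubling and shortcutting gives a feasible solution. Its expected cost is at most
\[ \big(2+\nu+2\alpha(1-\Lambda)\big)\cdot\opt=3.29128\ldots\cdot\opt. \]
This proves Theorem~\ref{thm:main}.

\subsection{Limitations and Further Improvements}\label{sec:limits}

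The analysis never uses that the two sides of an optimal tour start at the same depot. The guarantee therefore also holds against the cheaper optimum in which vehicles may end at any depot.

Our charging scheme cannot give a ratio below $3$. A piece of weight $2$ always gets its own trip, which forces $\alpha\ge1/2$. The bound in Lemma~\ref{lem:cost}, once doubled, is then at least $2c(F)+\LB$, and both $c(F)$ and $\LB$ can be close to $\opt$. Of the remaining $0.292$, an amount of $0.1$ comes from taking $\alpha>1/2$ to handle case (b) above. The rest comes from placing the hubs. We leave open whether a ratio of $3$ or less is attainable.

\section{Completing the Analysis}\label{sec:analysis}

\subsection{Proof of Lemma~\ref{lem:guide}}

A $\rho$-branching in a digraph is a tree directed away from $\rho$. It need not span all nodes.

\begin{theorem}[Bang-Jensen, Frank and Jackson~\cite{BFJ95}; Post and Swamy~\cite{PS15}]\label{thm:bfj}
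Let $f\ge0$ be rational arc capacities with $f(\delta^{in}(v))\ge f(\delta^{out}(v))$ for all $v\ne\rho$. Let $\lambda_v$ be the value of a maximum $\rho$--$v$ flow. In polynomial time one can find a distribution over $\rho$-branchings that contains each arc $a$ with probability at most $f_a$ and each node $v$ with probability at least $\min\{1,\lambda_v\}$.
\end{theorem}

Take the complete digraph on $C$ with arc costs $c'(u,v)=c(u,v)/2$. Add a node $\rho$ with an arc of cost $c'(\rho,v)=d(v)/4$ to each client $v$. Solve the following LP, whose constraints can be separated by minimum cut computations.
\begin{alignat*}{2}
\text{\bf minimize}\quad&\sum_a c'(a)f_a+\sum_{v\in C}w_v\,d(v)\,(1-y_v)&&\\
\text{\bf s.t.}\quad&f(\delta^{in}(v))\ge f(\delta^{out}(v))&&\forall\,v\in C\\
&f(\delta^{in}(X))\ge y_v&&\forall\,v\in X\subseteq C\\
&f\ge0,\quad 0\le y\le1.&&
\end{alignat*}
Deleting $\rho$ from a $\rho$-branching gives a guide. By Theorem~\ref{thm:bfj}, we can find one whose price is at most the LP optimum. Conversely, if every tree of a guide is a path rooted at one of its ends, then the guide gives an LP solution whose value is its price. It suffices to construct a random guide of this kind with the claimed expected price.

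For $\xi\in[0,1]$, let $\kappa(\xi)=1/4$ if $\xi<1/2$ and $\kappa(\xi)=1/2$ otherwise. Define the increasing function
\[ b(\xi)=\int_0^\xi\frac{\kappa(\theta)}{\alpha/\nu+1-\theta}\,d\theta. \]
Since $\alpha/\nu=11/9$, we have $b(1)=\Lambda$.

Consider an optimal tour with sides $S$ and $S'$. Draw $\xi_S$ uniformly from $[0,1]$ and put $\xi_{S'}=1-\xi_S$. Add to the guide the subpath of the tour from $v_S(b(\xi_S))$ through the middle client to $v_{S'}(b(\xi_{S'}))$. Root it at the end whose $\xi$-value is below $1/2$.

Fix a side and drop the subscript $S$. Its edges contribute $(L-t(b(\xi)))/2$ to the price. Its omitted clients contribute at most $\int_0^{b(\xi)}t(z)\,dz$. If $\xi<1/2$, it also contributes at most $t(b(\xi))/4$ for the root. Since $\xi$ is uniform, the expected total is at most
\[ \frac L2+\int_0^1\big((1-\xi)\,b'(\xi)-\kappa(\xi)\big)\,t(b(\xi))\,d\xi. \]
By the definition of $b$, the factor in parentheses equals $-(\alpha/\nu)\,b'(\xi)$. The expression is therefore $L/2-(\alpha/\nu)\int_0^\Lambda t(z)\,dz$. Summing over all sides proves the lemma.\qed

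\subsection{Proof of Lemma~\ref{lem:hub}}

We use a special case of the intersection theorem for generalized polymatroids.

\begin{theorem}[see Frank and Tardos~\cite{FT88}]\label{thm:gpoly}
Let $P_1,P_2\subseteq\mathbb R^E$. Suppose each is a Cartesian product in which every factor is a matroid base polytope, a matroid independent set polytope, or a unit cube restricted by integer lower and upper bounds on the coordinate sums over a laminar family. Then $P_1\cap P_2$ is an integral polytope.
\end{theorem}

For $v\in C_G$, let $W_v$ be the weight of the subtree of $G$ rooted at $v$. Let $N_v$ be the number of hubs located at clients of that subtree. We allow hubs only at locations in $C_G$, and we require
\begin{equation}\label{eq:round}
\lfloor W_v\rfloor\le N_v\le\lceil W_v\rceil\qquad\forall\,v\in C_G.
\end{equation}

\noindent{\bf The plan.}
Consider a tree of $G$ with root $o$. Give each of its clients $v$ supply $w_v$ and each of its hubs demand $1$. Balance these with an extra supply or demand of $|W_o-N_o|$ at $o$. The resulting flow in the tree puts $|W_v-N_v|$ on the edge $e_v$ from $v$ to its parent in $G$.

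Decompose the flow into paths, and let $x_{v\eta}$ be the amount that client $v$ sends to hub $\eta$. If $v$ sends weight to the extra demand, then $d(v)$ is at most $d(o)$ plus the length of its path. So $\cost(x)\le\Phi$, where
\[ \Phi=\sum_{\text{non-roots }v}c(e_v)\,|W_v-N_v|+\sum_{\text{roots }o}d(o)\,(W_o-N_o)^++\sum_{v\notin C_G}w_v\,d(v). \]

Let $\phi_v=W_v-\lfloor W_v\rfloor$. For integer counts satisfying~\eqref{eq:round},
\[ |W_v-N_v|=\phi_v+(1-2\phi_v)(N_v-\lfloor W_v\rfloor),\qquad (W_v-N_v)^+=\phi_v\,(\lceil W_v\rceil-N_v). \]
Using the right-hand sides, we regard $\Phi$ as an affine function of the counts. At $N_v=W_v$ they equal $2\phi_v(1-\phi_v)\le1/2$ and $\phi_v(1-\phi_v)\le1/4$. Thus the affine function is at most $\price(G)$ when $N=W$.

\medskip\noindent{\bf The polytope.}
Represent all depots by one node $r$, with $c(v,r)=d(v)$ and $d(r)=0$. The ground set consists of the edges on $C\cup\{r\}$ and the pairs $(v,u)\in C_G\times(C\cup\{r\})$. Such a pair stands for a hub located at $v$ and attached to $u$.

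In $P_1$, the edge coordinates lie in the spanning tree polytope of $C\cup\{r\}$, while the hub coordinates lie in $[0,1]$ and satisfy the laminar bounds~\eqref{eq:round}. For $P_2$, add a new node $r'$ to $C$ and view each pair $(v,u)$ with $u\in C$ as an edge $ur'$, keeping parallel edges. In $P_2$, these coordinates and those of the edges between clients lie in the forest polytope of this graph. All other coordinates range over $[0,1]$.

The forest condition in $P_2$ forbids two hubs in one branch. So the integer points of $P_1\cap P_2$ are hub forests satisfying~\eqref{eq:round}. Every client has exactly one parent, so
\[ \reg(F)=\sum_{uv}\big(c(u,v)+d(u)+d(v)\big)-2\sum_{v\in C}d(v), \]
where the first sum is over the spanning tree edges. Hence $c(F)+\frac\alpha2\reg(F)+\nu\Phi$ is affine. Both polytopes have polynomial-time separation algorithms. By Theorem~\ref{thm:gpoly}, we can find an integer point minimizing this function over $P_1\cap P_2$. It remains to exhibit a good fractional point.

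\medskip\noindent{\bf A fractional point.}
Consider an optimal tour with sides $S$ and $S'$. Let $X=v_S(z)$ and $X'=v_{S'}(z')$ for uniform $z,z'\in[0,1]$. Let $Y$ have the largest $d$-value among the clients from $X$ to $X'$ in tour order. These clients include the middle one, so
\begin{equation}\label{eq:top}
2\,d(Y)\ge\max\{D_S,d(X)\}+\max\{D_{S'},d(X')\}.
\end{equation}
Delete the edge $YY'$ that follows $Y$ on the tour. This leaves two paths from the depot, ending at $Y$ and at $Y'$. The second may consist of the depot alone.

Attach a hub located at $X$ to $X$ itself, on the first path. If $X'\ne Y$, attach a hub located at $X'$ to $X'$ itself, on the second path. If $X'=Y$, attach this hub to $Y'$ using the deleted edge. The total cost is at most $L_S+L_{S'}$.

The regret of a path from a depot is its length minus the $d$-value of its last node. Since $d(Y')\ge d(Y)-c(Y,Y')$, the two paths have total regret at most $L_S+L_{S'}-2d(Y)$. Redirecting depot edges to nearest depots increases neither cost nor regret.

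Do this for every optimal tour. The expected number of hubs located at a client equals its weight as raised in Section~\ref{sec:prelim}. Delete the hubs located outside $C_G$, and delete others at random so that this expectation is exactly $w_v$ for each $v\in C_G$.

The mean of the resulting hub forests has $N=W$ and lies in $P_1\cap P_2$. Its cost is at most $\opt$, and its $\Phi$-value is at most $\price(G)$. By~\eqref{eq:top}, its regret is at most $\sum_S\big(L_S-\int_0^1\max\{D_S,d_S(z)\}\,dz\big)$. The lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:cost}}

Each edge of $F$ lies in exactly one part, so we only need to bound the added edges. We start with the rate at which clients take part in requests. For a client $v$, put $I_v=1/p$ if $v$ lies in the core of a request and that core has weight $p$. Put $I_v=0$ otherwise. Let $I_v^{>\sigma}$ be defined in the same way, counting only requests of size greater than $\sigma$.

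\begin{claim}\label{cl:rate}
For every client $v$ and every $\sigma\ge1$, we have $\E[I_v]\le\nu$ and $\E[I_v^{>\sigma}]\le(1/\sigma-\alpha)^+$. If we ignore the first request of one fixed branch, both bounds also hold conditional on the option chosen in the first iteration of that branch.
\end{claim}
\begin{proof}
The client belongs to at most one pruned piece or iteration core. Condition on all decisions made before that set is formed, and let $p\ge1$ be its weight. A request is issued with probability at most $\nu$. A request of size greater than $\sigma$ requires $p>\sigma$ and then has probability at most $(1-\alpha p)^+$. Dividing by $p$ gives both bounds. The conditional version holds because the other decisions use independent coins.
\end{proof}

Given the requests, the link from $v$ to $\eta$ has probability $x_{v\eta}I_v$, and its link to a depot has probability $x_{v0}I_v$. So the links cost at most $\nu\cdot\cost(x)$ in expectation.

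A pruned piece $P$ of weight $p$ is direct with probability at most $\alpha p$. Its depot edge costs at most $\frac1p\sum_{v\in P}w_vd(v)$. The expected cost is thus at most $\alpha\sum_{v\in P}w_vd(v)$.

The remaining added edges join spine nodes to depots. Fix a branch with a hub and let $h(z)=d(u(z))$, so that $h(z)=0$ for $z>s_m$. We will show that these edges have expected cost at most $\alpha\int_0^\infty h$.

First consider the Partial option of any iteration. It has probability at most $\nu-(1-\alpha p)=\alpha(p-1)$. By the choice of $i'$, its direct part contains $u(z)$ for every $z\in(s_i+2,\,s_i+p+1]$. This interval has length $p-1$, and a minimum is at most an average. So the option contributes an expected cost of at most
\begin{equation}\label{eq:partial}
\alpha\int_{s_i+2}^{s_i+p+1}h.
\end{equation}

\begin{claim}\label{cl:later}
Suppose that the procedure reaches index $i$ after at least one iteration. The depot edges of the direct parts made from then on have expected cost at most $\alpha\int_{s_i+1}^\infty h$.
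\end{claim}
\begin{proof}
We use downward induction on $i$. There is nothing to prove if the loop stops. Otherwise the Direct option has probability $\alpha$, and its part contains $u(z)$ for every $z\in(s_i+1,s_i+2]$. It therefore contributes at most $\alpha\int_{s_i+1}^{s_i+2}h$. The Partial option contributes at most~\eqref{eq:partial}. Every option has $s_{i'}\ge s_i+p$, so by induction the later iterations contribute at most $\alpha\int_{s_i+p+1}^\infty h$. Adding the three bounds proves the claim.
\end{proof}

By~\eqref{eq:partial} and Claim~\ref{cl:later}, the Partial option of the first iteration and all later iterations together cost at most $\alpha\int_2^\infty h$. This leaves $\alpha\int_0^2h$ to pay for the edge at $u_e$ and for the Direct option of the first iteration. Set $\zeta=\infty$ if no request is linked to the hub.

\begin{claim}\label{cl:cut}
We have $\Pr[\zeta<\infty]\le\nu$, and $\Pr[\zeta<\theta]\le\alpha\theta$ for every $\theta\in(0,1]$.
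\end{claim}
\begin{proof}
Write $\eta$ for the hub. The first statement follows from Claim~\ref{cl:rate} and $\sum_vx_{v\eta}\le1$. For the second, put
\[ \tau(\theta)=\Big(\frac1{2-\theta}-\alpha\Big)^+. \]
Case (c) has $\zeta=1$, so only requests other than the first request of this branch can cause $\zeta<\theta$. Condition on the option chosen in the first iteration, if there is one. By Claim~\ref{cl:rate}, one of these other requests is linked to $\eta$ with probability at most $\nu$. One of size greater than $2-\theta$ is linked to $\eta$ with probability at most $\tau(\theta)$.

If there is no first request, it follows that $\zeta<\theta$ has conditional probability at most $\tau(\theta)$. If there is one, the position $z'$ can be drawn whether or not case (b) occurs. It is uniform on $(0,p]$, where $p\ge1$ is the weight of the first core. So the conditional probability is at most $\min\{\nu,\tau(\theta)+\theta\}$. This union bound assumes no independence between links.

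A first request exists with probability at most $\nu_0$, and $\tau(\theta)\le\nu$. Therefore
\begin{equation}\label{eq:cdf}
\Pr[\zeta<\theta]\le(1-\nu_0)\,\tau(\theta)+\nu_0\min\{\nu,\tau(\theta)+\theta\}.
\end{equation}
The function $\tau$ is convex, with $\tau(0)=0$, $\tau(2/5)=3/40$ and $\tau(1)=\nu$. For $\theta\le2/5$, the right-hand side of~\eqref{eq:cdf} is at most
\[ \tau(\theta)+\nu_0\theta\le\Big(\frac3{16}+\frac7{20}\Big)\theta\le\alpha\theta. \]
For $\theta\in[2/5,1]$, it is at most the convex function $(1-\nu_0)\tau(\theta)+\nu_0\nu$. At the two endpoints this function equals $0.20625$ and $0.45$, while $\alpha\theta$ equals $0.22$ and $0.55$. So it is below $\alpha\theta$ on the whole interval.
\end{proof}

Let $g(z)$ be the smallest $d$-value on the spine from $u_0$ to $u(z)$. The function $g$ is nonincreasing and $g\le h$. The edge at $u_e$ costs $g(\zeta)$. The Direct option of the first iteration occurs with probability at most $1-\nu_0$ and costs at most $g(2)$.

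Let $\mu$ be the measure on $(0,2]$ consisting of the law of $\zeta$ on $(0,1]$ and an atom of mass $1-\nu_0$ at $2$. Its total mass is at most $\nu+1-\nu_0=2\alpha$. Together with Claim~\ref{cl:cut}, this shows that every initial interval of length $\theta\le2$ has mass at most $\alpha\theta$. Each set $\{z\in(0,2]:g(z)>\lambda\}$ is such an interval. The expected cost of the two edges is therefore at most
\[ \int g\,d\mu=\int_0^\infty\mu(\{g>\lambda\})\,d\lambda\le\alpha\int_0^2g\le\alpha\int_0^2h. \]
Thus all depot edges added on this spine have expected cost at most $\alpha\int_0^\infty h$.

Finally, $\int_0^\infty h=\sum_i\sum_{v\in\text{bush }i}w_v\,d(u_i)$. For $v$ in bush $i$, the difference $d(u_i)-d(v)$ is at most half the total regret of the edges on the path from $v$ to $u_i$. Every edge of a bush has weight less than $1$ below it. Summing over all spines gives
\[ \sum_{\text{spines}}\int_0^\infty h\ \le\sum_{v\text{ not pruned}}w_v\,d(v)+\frac12\reg(F). \]
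Multiplying by $\alpha$ and adding $c(F)$ and the bounds for the links and the pruned pieces completes the proof of Lemma~\ref{lem:cost}.\qed

\end{document}
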